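\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{Ap\'ery-like sequences of geometric origin and series for $1/\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Ap\'ery-like sequences that come from geometry, and in particular those that are
multiple binomial sums. Zagier's conjecture holds for them. The customary list of fifteen sporadic
sequences lacks exactly one member, which yields six rational series for $1/\pi$.
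\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Many Ramanujan-type series for $1/\pi$ are built from a small stock of Ap\'ery-like sequences.
These are solutions, with $v(0)=u(0)=1$, of the recurrences
\begin{align}
(n+1)^2v(n+1)&=(An^2+An+\lambda)v(n)-Bn^2v(n-1), \label{zag}\\
(n+1)^3u(n+1)&=(2n+1)(an^2+an+b)u(n)-n(cn^2+d)u(n-1), \label{three}\\
(n+1)^3u(n+1)&=(2n+1)(an^2+an+b)u(n)-n(cn^2+d)u(n-1) \label{four}\\
&\qquad+e\,n(n-1)(2n-1)u(n-2). \nonumber
\end{align}
Computer searches for integral solutions produced the fifteen \emph{sporadic} sequences: six for
\eqref{zag} by Zagier \cite{zagier}, six for \eqref{three} with $d=0$ by Almkvist and Zudilin \cite{az},
and three more by Cooper \cite{cooper}. Zagier conjectured that his list is complete.
Cooper, Wan and Zudilin \cite{cwz} proved many conjectures of Z.-W.~Sun by specializing double binomial
sums until such a recurrence appeared. Each time the outcome happened to be modular, and they left
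the classification open.

Our first goal is to find all solutions that such a procedure can produce. A holonomic series
$f(z)=\sum u(n)z^n$ is \emph{of geometric origin} if each irreducible constituent of its monodromy
occurs in the cohomology of a smooth projective family over a Zariski open part of the $z$-line.
Multiple binomial sums have this property, since their generating functions are diagonals of
rational functions \cite{bls,christol}. The Bombieri--Dwork conjecture \cite{andre} predicts it for
every integral solution considered below. We assume neither congruences nor integrality of a mirror
map, and we identify $u(n)$ with $\mu^nu(n)$ for $\mu\in\Q^\times$.

\begin{Theorem}
\label{main}
Let $a,b,c,d\in\Q$ with $ac(a^2-c)\ne0$. Suppose that the solution of \eqref{three} does not
terminate and is of geometric origin.
\begin{enumerate}
\item If $|d|<|c|$, then $(a,b,c,d)$ is one of the sixteen entries of Table~\textup{\ref{table1}}.
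\item For arbitrary $d$ we have $f\in\C(z)f_0+\C(z)f_0'+\C(z)f_0''$, where $f_0$ is the generating
function of an entry of that table.
\end{enumerate}
Every entry is an integral binomial sum with a modular parameterization.
\end{Theorem}

The excluded parameters are degenerate. If $c(a^2-c)=0$, there are at most three singular points.
If $a=0$ and $|d|<|c|$, Lemmas~\ref{hodge} and~\ref{unique} below and the symmetry $z\mapsto-z$ force
$b=0$, so the sequence is hypergeometric.

\begin{table}[ht]
\caption{The sporadic solutions $(a,b,c,d)$ of \eqref{three}, with $\alpha=\sqrt{-d/c}$}
\label{table1}
\begin{tabular}{|c||c|c|c|}
\hline
$\alpha$ & $c>a^2$ & $c<0$ & $0<c<a^2$\\ \hline\hline
$0$ & $(11,5,125,0)$ & $(9,3,-27,0)$ & $(17,5,1,0)$\\
 & $(7,3,81,0)$ & & $(12,4,16,0)$\\
 & & & $(10,4,64,0)$\\ \hline
$1/2$ & $(18,6,432,-108)$ & $(22,6,-16,4)$ & $(20,6,144,-36)$\\
 & & $(14,4,-128,32)$ & $(24,8,512,-128)$\\
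 & & & $(34,12,1152,-288)$\\ \hline
$1/3$ & $\mathbf{(20,8,432,-48)}$ & $(13,4,-27,3)$ & \\ \hline
$1/4$ & & $(6,2,-64,4)$ & $(14,6,192,-12)$\\ \hline
\end{tabular}
\end{table}

\begin{Corollary}
\label{zagcor}
Let $A,\lambda,B\in\Q$ with $B(A^2-4B)\ne0$. If the solution of \eqref{zag} is of geometric origin,
then $A=\lambda=0$ or $(A,\lambda,B)$ is one of
$$
(7,2,-8),\ (9,3,27),\ (10,3,9),\ (11,3,-1),\ (12,4,32),\ (17,6,72).
$$
\end{Corollary}

The row $\alpha=1/2$ consists of the products $\binom{2n}nv(n)$ for these six sequences.
The boldface entry is not among the fifteen. Our second goal is to put it to use.

\begin{Theorem}
\label{new}
The solution $1,8,96,1280,17440,\dots$ of \eqref{three} with parameters $(20,8,432,-48)$ is
$$
u(n)=\sum_{k=0}^{\lfloor n/4\rfloor}(-1)^k4^{n-3k}\binom{2n-2k}{n-k}\binom{n-k}{3k}\binom{3k}k\binom{2k}k.
$$
It gives the six series for $1/\pi$ in Table~\textup{\ref{table2}}, the fastest of which is
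$$
\sum_{n=0}^\infty(102201n+10214)\frac{u(n)}{(-32000)^n}=\frac{32000}{\pi}.
$$
\end{Theorem}

The recurrence \eqref{four}, which governs levels 14 and 24 in \cite{cwz}, is settled in
Theorem~\ref{fourthm}.

Some parts of the picture have close predecessors. Beauville \cite{beauville} and Herfurtner
\cite{herfurtner} classified elliptic surfaces with four singular fibres, and the curve behind the
boldface entry belongs to that circle of ideas. Golyshev \cite{golyshev} studied equations of type
\eqref{four} under a modularity hypothesis. Our starting point, that all Galois conjugates of a
geometric monodromy group carry period maps, is standard \cite{cs,sw}. For \eqref{zag} and
\eqref{four} it gives modularity by a short count in the spirit of Viehweg and Zuo \cite{vz}, so
Corollary~\ref{zagcor} may be familiar to specialists. The difficulty lies in \eqref{three}.
There the trace field can a priori have any degree, and for $a=b=0$ it really does.
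Sections~\ref{sec3}--\ref{sec5} show that it equals $\Q$ whenever $a\ne0$.

\section{From recurrences to hyperbolic polygons}
\label{sec2}

Regard \eqref{three} as the case $e=0$ of \eqref{four}. Put $\theta=z\,\d/\d z$ and
$$
G=1-2az+cz^2-2ez^3,\qquad H=\tfrac b2z-\tfrac{c+d}4z^2+ez^3 .
$$
We assume that $G$ has degree at least two and simple zeros. The recurrence says that $f$ satisfies
the symmetric square of
\begin{equation}
\label{de}
(\sqrt G\,\theta)^2Y=HY .
\end{equation}
The exponent difference of \eqref{de} is $0$ at the origin and $1/2$ at the zeros of~$G$. At infinity
it is $\sqrt{-d/c}$ if $e=0$, and $1/2$ otherwise. Let $M$ be the projective monodromy representation.

For $0\le\alpha<1$ if $e=0$, and for $\alpha=1/2$ if $e\ne0$, let $\Sigma_\alpha$ be the sphere
equipped with the conformal hyperbolic metric that has a cusp at $0$, cone angle $\pi$ at the zeros
of $G$, and cone angle $2\pi\alpha$ at~$\infty$. This metric exists, is unique, and depends
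continuously on $\alpha$. By the Schwarz--Ahlfors lemma it strictly decreases, pointwise, as $\alpha$
increases \cite{heins}.

\begin{Lemma}
\label{hodge}
Let $f$ be of geometric origin and not a polynomial. Then the traces of $M$ are algebraic integers,
and every Galois conjugate of $M$ is the holonomy of some $\Sigma_\alpha$.
\end{Lemma}

\begin{proof}
An invariant line of $M$ would be spanned by $\sqrt f$, and then $f$ would be entire of polynomial
growth. So $M$ is irreducible. It contains a parabolic element, hence is Zariski dense, and the rank
three local system generated by $f$ is irreducible. This local system is a constituent of an integral
polarized variation of Hodge structure. Its traces are therefore algebraic integers, and each Galois
conjugate underlies a polarized complex variation, unique up to a shift \cite[Prop.~1.13]{deligne}.

The Jordan block of size three at $0$ forces the Hodge numbers to be $1,1,1$ \cite{schmid}.
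By uniqueness the Hodge filtration is compatible with the invariant quadratic form. The top Hodge line
is thus isotropic, and it defines a nonconstant equivariant holomorphic map to the upper half-plane
(compare \cite{cs}).

Pull back the hyperbolic metric. It has cone angles $2\pi\alpha_j$, where $\alpha_j$ is $0$ at the
origin, half an odd integer at points with monodromy of order two, and a positive integer at ordinary
points. Gauss--Bonnet gives $\sum(1-\alpha_j)-2>0$. With the least admissible values at the finite
points, the left side is $1-\alpha_\infty$ for $e=0$ and $3/2-\alpha_\infty$ for $e\neq0$.
So those least values occur, and $\alpha_\infty<1$.
\end{proof}

\begin{Lemma}
\label{unique}
Suppose that $M$ is the holonomy of $\Sigma_\alpha$ and that the exponent difference at $\infty$ lies
in $[0,1)$. Then a ratio of solutions of \eqref{de} is the developing map of $\Sigma_\alpha$.
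In particular, $G$ and $\alpha$ determine the equation.
\end{Lemma}

\begin{proof}
Choose the ratio $\tau$ with the same monodromy as the developing map $\tau_0$. Then
$(\tau-\tau_0)^2/(\d\tau\,\d\tau_0)$ is a single-valued section of the square of the tangent bundle,
holomorphic away from the singular points. It vanishes to order at least $2$ at a cusp. At an elliptic
point it vanishes to order at least $2$ or $1$, according as $\tau$ and $\tau_0$ tend to the same
fixed point or not. This gives five zeros of a section of a bundle of degree four, so $\tau=\tau_0$.
\end{proof}

Until the end of Section~\ref{sec5}, let $e=0$ and let $a,c$ be real with $ac(a^2-c)\ne0$.
Call $\Sigma_\alpha$ \emph{admissible} if its holonomy satisfies the conclusion of Lemma~\ref{hodge}.

The real axis is geodesic. We develop the upper half-plane so that the cusp goes to $i\infty$ and
the two adjacent sides lie on $\Re\tau=0$ and $\Re\tau=1/2$. Write $\tau=X+iY$, and let $Q$ be the
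image of $z=\infty$. The holonomy is generated by $c_0\colon\tau\mapsto\tau+1$ and the half-turns
$c_1,c_2$ about points $P_j=X_j+i/y_j$. For suitable lifts to $SL_2$,
\begin{gather*}
\tr c_0c_j=y_j,\qquad -\tr c_1c_2=x=2\cosh\operatorname{dist}(P_1,P_2),\\
\tr c_0c_1c_2=t=(X_2-X_1)y_1y_2-x .
\end{gather*}
In each of the three pictures below, elementary trigonometry gives $t=2\cos\pi\alpha$.

The numbers $x^2,y_1^2,y_2^2,t^2,tx,xy_1y_2$ do not depend on the lifts, and they determine the
holonomy. Let $F$ be the field that they generate. If $\Sigma_\alpha$ is admissible, then:
\begin{itemize}
\item $x,y_1,y_2,t$ are algebraic integers, and $\alpha$ is rational;
\item the embeddings of $F$ correspond to conformally equivalent polygons with \emph{distinct}
angles $\alpha$, and the conjugates of the six generators are their values for these polygons.
\end{itemize}

\begin{Proposition}
\label{twenty}
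If $\Sigma_\alpha$ is admissible, then $F=\Q$. There are at most twenty admissible pairs
$(c/a^2,\alpha)$.
\end{Proposition}

We use two arithmetic facts. The first is Kronecker's theorem.

\smallskip\noindent
(K) An algebraic integer with all conjugates in $(0,4)$ has the form $2+\eta+\bar\eta$, with $\eta$
a root of unity of order $N\geq3$. Its norm is $1$ or a prime. Its largest conjugate is
$4\cos^2(\pi/N)$, which equals $2.618\ldots$ for $N=5$ and exceeds $3.246$ for $N\ge7$.

\smallskip\noindent
The second is due to Calegari, Morrison and Snyder \cite[Theorem~1.0.5]{cms}.

\smallskip\noindent
(C) If the largest absolute value of the conjugates of a real cyclotomic integer lies in $(2,9/4)$,
then it equals $(\sqrt3+\sqrt7)/2$, $\sqrt5$ or $1+2\cos(2\pi/7)$.

\section{Complex singularities: Four shapes}
\label{sec3}

Let $c>a^2$. The upper half-plane contains one cone point. Cutting from it to $Q$, we get a triangle
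with vertex $i\infty$ and base angles of sum $\pi\alpha$. The midpoint of the base is $P_2=X+i/y$,
and $P_1=-X+i/y$. The triangle is isosceles only if $a=0$. By continuity in $\alpha$ we may therefore
assume $X<1/4$ for all $\alpha$. Put
$$
e_1=x-2=4X^2y^2,\qquad e_2=(1-2X)^2y^2 .
$$
Both are traces minus $2$, and
$$
e_1e_2=(2+t)^2,\qquad 0<e_1<2+t<e_2 .
$$
Since $xy^2\in F$, both $x$ and $t$ lie in $F$. Hence $F=\Q(t)$, and these inequalities hold at every
embedding.

The number $\sqrt{e_j}/2$ is the hyperbolic sine of the distance from $P_2$ to a vertical line.
When the corresponding base angle is acute, the perpendicular lies in the surface, and it becomes
shorter in the metrics with larger $\alpha$. Consequently $e_1$ is strictly decreasing in $\alpha$,
and $e_2(\alpha)>e_2(\alpha')$ whenever $\alpha<1/2$ and $\alpha<\alpha'$. In particular $F=\Q(e_1)$.

If $F=\Q$, then $e_1\mid(2+t)^2$ leaves four solutions:
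$$
(t,e_1)=(2,1),\ (2,2),\ (1,1),\ (0,1).
$$

Suppose $F\ne\Q$. The norm of $e_1$ is less than that of $2+t$. Thus $2+t=2-\zeta-\bar\zeta$ with
$\zeta$ of prime power order $q\ge5$, and $e_1$ is a unit. By (K), $e_1=2-\eta-\bar\eta$. As $e_1$ is
a unit that generates $F$, the number $q$ is odd and $\eta$ has order $2q$.

By monotonicity the smallest conjugates, $4\sin^2(\pi/q)$ of $2+t$ and $4\sin^2(\pi/2q)$ of $e_1$,
occur at the same embedding. So $2+t=e_1(4-e_1)$, and all conjugates of $e_1$ are less than $3$.
This forces $q=5$. But then $e_2=e_1(4-e_1)^2=5$ for both $\alpha=1/5$ and $\alpha=3/5$,
a contradiction.

\section{Singularities of opposite signs: Five shapes}
\label{sec4}

Let $c<0$. The polygon is a quadrilateral with right angles at $P_1=ih_1$ and $P_2=1/2+ih_2$, where
$h_j=1/y_j$. It lies above the graphs of
$$
\beta_1(X)=\sqrt{h_1^2-X^2}\ \text{ on }[0,X_Q],\qquad
\beta_2(X)=\sqrt{h_2^2-(\tfrac12-X)^2}\ \text{ on }[X_Q,\tfrac12].
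$$
Equality $h_1=h_2$ would mean $a=0$, so we may assume $h_1>h_2$ for all $\alpha$.
Put $\rho=2h_2/h_1$ and $y=y_1$. The relation $h_1^2+h_2^2+th_1h_2=1/4$ gives
\begin{equation}
\label{rho}
\rho+\frac4\rho=x-t,\qquad y^2=4+2t\rho+\rho^2,\qquad
X_Q-\frac14=h_1^2-h_2^2=\frac{4-\rho^2}{4y^2}.
\end{equation}
The inequality $X_Q<1/2$ is equivalent to $\rho+t>0$. The pairs $(\rho,t)$ for the various embeddings
are the Galois conjugates of one pair, with signs chosen so that $\rho>0$.

By \eqref{rho}, $\rho$ is an algebraic integer that divides $4$. By (K), the largest value of $\rho$
is $2\cos(\pi/N)$ for some $N\ge3$, and $N\ne6,10,14$.

\begin{Lemma}
\label{compare}
Let two such quadrilaterals satisfy $X_Q<X_Q'$. Suppose that, for some constant $\gamma$,
$$
\beta_1\le\beta_1'+\gamma\ \text{ on }[0,X_Q],\qquad \beta_2'+\gamma\le\beta_2\ \text{ on }[X_Q',\tfrac12].
$$
Then no conformal map between them preserves the labelled vertices.
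\end{Lemma}

\begin{proof}
Let $\omega$ be the bounded harmonic function that is $0$ on the left arc, is $1$ on the right arc,
and has zero normal derivative on the vertical sides. Its limit at $i\infty$ is a conformal invariant.
Translate the second quadrilateral by $i\gamma$ and intersect it with the first. Each point of the
lower boundary of the intersection lies on the right arc of the first or on the left arc of the
second. So $\omega\geq\omega'$ there, and not with equality throughout. The maximum principle gives
$\omega(i\infty)>\omega'(i\infty)$.
\end{proof}

\subsection{The case $N\ge5$}
Write $t=-2\cos\delta$ with $0<\delta\le\pi$. At the embeddings with $\rho=2\cos(\pi/N)$ we have
$\delta>\pi/N$. If $e^{i\delta}\in\Q(e^{\pi i/N})$, then $\delta\ge2\pi/N$. Otherwise the mean of the
conjugates of $e^{i\delta}$ over this field has modulus at most $1/2$, so one of them has
$\delta\ge\pi/3$. Take as the first quadrilateral one with $\delta\geq\min(2\pi/N,\pi/3)$.
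From \eqref{rho},
$$
X_Q\le0.353\quad(N=5),\qquad X_Q\le\frac14+\frac1{16\cos^2(\pi/N)}\le0.328\quad(N\ge7),
$$
and $h_2\ge\rho/(4+2\rho)\ge0.223$.

Take as the second quadrilateral one with the least value $\rho'$. Then $\rho'\le2\cos(2\pi/5)$ for
$N=5$, and $\rho'\le2\cos(3\pi/8)$ for $N\ge7$. Since $4-\rho'^2<y'^2\le(2+\rho')^2$, we get
$h_2'\le0.208$ and
$$
h_1'^2-h_2'^2=X_Q'-\tfrac14\ge\frac{2-\rho'}{4(2+\rho')}\ge
\begin{cases}0.363^2&(N=5),\\0.333^2&(N\ge7).\end{cases}
$$
Hence $X_Q<X_Q'$ and $\beta_1'(X_Q)\ge h_2'$.

Put $\gamma=h_2-h_2'>0$. The second inequality of Lemma~\ref{compare} is clear. So is the first if
$h_1\le h_1'$. Otherwise $\beta_1-\beta_1'$ is largest at $X_Q$, where it is at most $h_2-h_2'$.
The lemma now contradicts admissibility.

\subsection{The cases $N=3$ and $N=4$}
If $\rho=1$, every conjugate of $t$ exceeds $-1$. Thus $t\in\{0,1,2\}$ or $t=(1\pm\sqrt5)/2$.

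Let $\rho=\sqrt2$, and let $e^{\pi i\alpha}$ have order $k$. If $8\nmid k$ or $16\mid k$, then both
$t$ and $-t$ occur. All conjugates of $t$ then lie in $(-\sqrt2,\sqrt2)$, so $t\in\{0,\pm1\}$.
Otherwise $k=8k'$ with $k'$ odd, and we may write $e^{\pm\pi i\alpha}=e^{\pi ij/4}\eta$ with
$j\in\{1,3\}$. Here $\eta$ runs over all primitive $k'$-th roots of unity. The condition $t>-\sqrt2$
leaves only $(j,k')=(1,1)$ and $(3,3)$.

So we find five solutions with $F=\Q$,
$$
(\rho,t)=(1,0),\ (1,1),\ (1,2),\ (\sqrt2,0),\ (\sqrt2,\sqrt2),
$$
and three quadratic candidates. For these candidates \eqref{rho} gives the following values.
$$
\begin{array}{c|c|c|c|c}
\rho&\alpha,\ \alpha'&X_Q,\ X_Q'&h_1'-h_1&(\beta_2'-\beta_2)(X_Q')\\ \hline
1&1/5,\ 3/5&0.341,\ 0.449&0.167&0.086\\
\sqrt2&1/3,\ 2/3&0.307,\ 0.408&0.225&0.167\\
\sqrt2&1/12,\ 7/12&0.294,\ 0.360&0.174&0.146
\end{array}
$$
The last column is the maximum of $\beta_2'-\beta_2$ on $[X_Q',1/2]$. Lemma~\ref{compare} with
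$\gamma=h_1-h_1'$ excludes all three.

\section{Singularities of the same sign: Eleven shapes}
\label{sec5}

Let $0<c<a^2$. The polygon has vertices $i\infty,P_1,P_2,Q$, with right angles at $P_1=i/y$ and $P_2$.
Let $\ell$ be the length of $P_1P_2$, so that $x=2\cosh\ell$. The side $P_2Q$ lies on the circle with
centre $(\coth\ell)/y$ and radius $1/(y\sinh\ell)$. Put
$$
D=x^2-4,\qquad k=tx+4,\qquad s=4-t^2,\qquad E=\frac{2k}D,\qquad \kappa=\frac k{\sqrt D}.
$$
A short computation gives
\begin{equation}
\label{rel}
y\sqrt D=2(x+t),\qquad y_2=\frac{xy}2,\qquad \kappa^2=y^2-s=\frac{DE^2}4,\qquad E=\frac1{\Re P_2}-2 .
\end{equation}
In the admissible case $D,k,E,\kappa^2$ are totally positive elements of $F$. As $\kappa^2$ is an
algebraic integer, $D\mid k^2$.

\begin{Lemma}
\label{mono}
For fixed $G$, the quantities $D$, $y$ and $E$ are strictly increasing functions of $t$.
\end{Lemma}

\begin{proof}
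Let $\phi$ be the conformal map from the polygon for $\alpha$ to the polygon for some
$\tilde\alpha>\alpha$. It strictly contracts hyperbolic lengths, which settles $D$. On the left
vertical side, $\Im\phi/\Im\tau$ is therefore decreasing in $Y$. Its limit is $1$, which settles $y$.

Let $\psi\in(-\pi/2,\pi/2)$ be the slope angle of the lower boundary at a point $\tau$. Then
$$
\tan\psi=-\sinh\operatorname{dist}(\tau,P_1)\ \text{ on }P_1P_2,\qquad
\tan\psi=\sinh\bigl(\ell'-\operatorname{dist}(\tau,P_2)\bigr)\ \text{ on }P_2Q,
$$
where $\sinh\ell'=1/\sinh\ell$. Both expressions increase under $\phi$. Hence the bounded harmonic
function $\arg\phi'$ lies in $(0,\pi)$ on the lower boundary, and it vanishes on the vertical sides.
So $\Im\phi'>0$ in the interior, and $\Re(\phi-\tau)$ is strictly decreasing in $Y$. It tends to $0$
as $Y\to\infty$. Thus $\Re\phi(P_2)>\Re P_2$, which settles $E$.
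\end{proof}

Let $m$ be the denominator of $\alpha$, and put $F_0=\Q(t^2)=\Q(\zeta_m)^+$. The number $t^2$
determines $\alpha$ up to $\alpha\mapsto1-\alpha$. So $[F:F_0]\le2$, and $F=\Q$ if $m\le2$.
For $m\ge3$, each of $s$ and $t^2$ is a unit or generates a prime ideal of $F_0$. The element $s$ is a
unit unless $m$ is a prime power.

\begin{Lemma}
\label{local}
Let $m\ge3$. At an odd place, $\val D\le2\val s$. At a place above $2$, we have $\val t^2=\val s$ and
$\val D\le\val4s$.
\end{Lemma}

\begin{proof}
We have $k(tx-4)=t^2D-4s$. At an odd place with $\val D>\val s$, this gives $\val k\le\val s$, and
we use $D\mid k^2$. Above $2$, normalize $\val2=1$. Then $\val s\le1$ and $s+t^2=4$. If
$\val D>\val4s$, then $\val x=1$, so $\val k^2=2+\val s<\val D$. This is impossible.
\end{proof}

\subsection{The case $F=\Q$}
For $t=2$, the condition $D\mid k^2$ says that $x-2\mid16$. For $t=0$ it says that $D\mid16$.
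This gives ten solutions. For $t^2=1,2,3$ we have $x/t\in\mathbb Z$ and $D\mid4s^2$. Together with
$k>0$ and $D\mid k^2$, this leaves only $(t,x)=(\sqrt2,2\sqrt2)$. So there are eleven solutions.

\subsection{The case $[F:F_0]=2$}
Over each embedding of $F_0$ lie two polygons, with data $(x_+,t)$ and $(x_-,-t)$, where $t>0$. Put
$$
\nu=\frac{x_+-x_-}t,\qquad R=x_+x_--4-4\nu .
$$
These are elements of $F_0$. They are integers, because $t\nu$ is integral and $t^2$ is a unit or a
prime. One checks that
\begin{gather}
k_+D_--k_-D_+=t(x_++x_-)R, \nonumber\\
D_+D_-=R^2+8R\nu+4s\nu^2,\qquad 4s=k_+k_-+t^2R. \label{pair}
\end{gather}
By Lemma~\ref{mono}, $\nu$ and $R$ are totally positive.

Since $D_+D_-\mid(4s-t^2R)^2$, we have $\val t^2R\ge\min(\val4s,\frac12\val D_+D_-)$ at every place.
With Lemma~\ref{local} this gives $D_+D_-\mid s^2R^2$.

Let $r,S,\Delta$ be the geometric means of the conjugates of $R,s,D_+D_-$. Geometric means are
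superadditive, so \eqref{pair} and the two divisibilities yield
$$
r^2+8r+4S\le\Delta\le\min\bigl(r^2S^2,\,(4S-r)^2\bigr).
$$
For $m\ge4$ we have $1\le S\le\sqrt5$. The second upper bound gives $r\le S(4S-1)/(2S+2)<2.75$.
The first gives $(S^2-1)r-4S/r\ge8$. But the left side is then less than $7.8$.

For $m=3$, the integer $(R+2\nu)(R+6\nu)$ divides $(12-R)^2$, with $0<R<12$ and $\nu\geq1$.
This forces $R\le4$, and each of $R=1,2,3,4$ fails. So this case does not occur.

\subsection{The case $F=F_0\ne\Q$}
Put $n=[F:\Q]$. As above, $\xi=x/t$ is an integer of $F$, and
\begin{equation}
\label{square}
D+4=t^2\xi^2 .
\end{equation}
By Lemma~\ref{mono}, each of $D,E,y^2$ generates $F$, and their largest conjugates occur at one
embedding. We mark the values there with a star. Since $t<2$,
\begin{equation}
\label{top}
E^*<\frac4{x^*-2},\qquad y^{*2}<\frac{4(x^*+2)}{x^*-2}.
\end{equation}
Because $D(E/2)^2$ is integral, $E/2$ is integral at each prime whose square does not divide $D$.
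By Lemma~\ref{local}, $E$ is integral except when $m$ is a power of an odd prime and $s^2\mid D$.
We call this the \emph{polar} case. In it, $sE$ is integral.

If $4\nmid m$, then $2$ is unramified in $F$. By \eqref{square}, at each prime above $2$ either $D$
is a unit and $E$ is even, or $4\mid D$.

\medskip\noindent\emph{Step 1: $D^*>4$.}
Otherwise (K) shows that $D$ is a unit or a prime, so $E/2$ is integral. If $F\ne\Q(\sqrt5)$, then
$D^*>3.246$. By \eqref{top}, $E^*/2<2.9$, which contradicts (K). If $F=\Q(\sqrt5)$, then $D+4$ has
norm $29$ or $41$, which contradicts \eqref{square}.

\medskip\noindent\emph{Step 2: $D^*>5$.}
Suppose $4<D^*<5$. We use congruences for Galois automorphisms, in the manner of Amoroso and
Dvornicich \cite{ad}.

First let $4\mid m$, and let $g$ send $\zeta_m$ to $-\zeta_m$. Then $gt^2=4-t^2$ and
$g\xi\equiv\xi\pmod2$. By \eqref{square}, $(D+gD)/4$ is a totally positive integer with conjugates
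less than $5/2$. So it equals $1$ or $2$. The first value contradicts $D^*>4$. The second puts all
conjugates of $D-4$ in $(-1,1)$, which is impossible.

Now let $4\nmid m$, and let $g$ be the Frobenius automorphism at $2$. Then $g\xi^2\equiv\xi^4$ and
$gt^2\equiv\pm t^4\pmod4$, with the upper sign for odd $m$. Hence
$$
\beta=\tfrac14\bigl(gD\pm D(4-D)\bigr)
$$
is an integer. For odd $m$ its conjugates lie in $(-5/4,9/4)$. For even $m$ those of $1-\beta$ lie in
$(-3/2,2)$. A number $2\cos(2\pi/j)$ has all conjugates above $-3/2$ only if
$j\in\{1,3,4,6,8,10,14\}$. By (K) and (C), $\beta$ has degree at most three. For odd $m$ it is
$0$, $2$ or a unit.

In the polar case $s\mid\beta$, so $\beta=0$ and $gD=D(D-4)$. All conjugates of $D-4$ then lie in
$(0,1)$, which is impossible. So we are not in the polar case. If $D$ is prime to $2$, then $E/2$ is
integral and $E^*/2<2.42$, contrary to (K).

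Therefore $4\mid D$ at some prime $\mathfrak p$ above $2$. Choose $i\in\{1,2,3\}$ with
$g^i\beta=\beta$, and put $D'=g^iD$. Then
$$
g(D-D')=\mp(D-D')(4-D-D').
$$
Since $g$ fixes $\mathfrak p$, comparison of valuations gives $D=D'$. So $g^i$ is trivial on $F$,
and the conductor of $F$ is $5$, $7$ or $9$. In these fields $2$ is inert. Thus $D/4$ is an integer
with $D^*/4<5/4$, contrary to (K).

\medskip\noindent\emph{Step 3: we are in the polar case.}
Now $x^*>3$, so $E^*<4$. If $E$ is integral, then (K) applies to it, and $4\mid DE^2$.
If $E$ is prime to $2$, then $4\mid D$. Hence $D^*>10.4$ and $E^*<2.3$, contrary to (K).
Otherwise the conductor of $F$ is a power of $2$ and $E^2\mid2$, so $2\mid D$. Then $E^*$ and $D^*/2$
are both at least $2+\sqrt2$. This gives $x^*>3.29$ and $E^*<3.11$, a contradiction.

\medskip\noindent\emph{Step 4: $m\ne29$ and $n<55$.}
Let $m$ be a power of the odd prime $p$. Put $S=p^{1/n}$ and $\Gamma=(4n)^{1/(n-1)}$.
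For $n$ points in an interval of length $L$, the geometric mean of the mutual distances is at most
$L\Gamma/4$. This follows from Hadamard's inequality for the Vandermonde determinant written in
Chebyshev polynomials.

Fix a $2$-adic valuation. Suppose that $n_0$ conjugates of $D$ are units and that the other $n_1$ are
divisible by $4$. Put
$$
\epsilon_1=\frac{2n_1(n_1-1)}{n(n-1)},\qquad\epsilon_0=\frac{n_0(n_0-1)}{n(n-1)}.
$$
The discriminants of $D$ and $E$ are nonzero rational numbers. Their valuations at $2$ and $p$ give
$$
D^*\ge\frac{4\cdot2^{\epsilon_1}S^2}\Gamma,\qquad E^*\ge\frac{4\cdot2^{\epsilon_0}}{S\,\Gamma}.
$$
By \eqref{top}, $D^*E^*<4(x^*+2)<16+16/E^*$. Therefore
\begin{equation}
\label{final}
S\bigl(4\cdot2^{\epsilon_0+\epsilon_1}\Gamma^{-2}-2^{-\epsilon_0}\Gamma\bigr)<4 .
\end{equation}
For $n\ge55$ we have $\Gamma<1.1051$ and
$$
\epsilon_0+\epsilon_1\ge\frac{2(n-1)}{3n}-\frac3{4n(n-1)}>0.65,
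$$
so \eqref{final} fails. For $m=29$ the prime $2$ is inert, so $(\epsilon_0,\epsilon_1)$ is $(1,0)$ or
$(0,2)$. Here $S>1.27$ and $\Gamma<1.363$, and \eqref{final} fails again.

\medskip\noindent\emph{Step 5: the remaining prime powers.}
For odd prime powers $m\ne29$ with $\varphi(m)<110$, the class number of $\Q(\zeta_m)$ is odd
\cite[Theorem~10.2 and the tables]{washington}. The narrow class number of $F$ divides it. So every
totally positive unit of $F$ is a square.

Here $t,x\in F$. By Lemma~\ref{local}, the totally positive number $(x-2)/(x+2)$ is $s^{\pm2}$ times
a unit. Hence $\sqrt D\in F$. The unit $\varepsilon=(x+\sqrt D)/2$ satisfies
$\varepsilon^2D=(\varepsilon-1)^2(\varepsilon+1)^2$. So at a prime above $2$, either $D$ is a unit or
$16\mid D$. The second option contradicts Lemma~\ref{local}. By \eqref{rel}, $y/2$ is therefore an
integer of $F$.

By \eqref{top}, the conjugates of $y/2$ are less than $\sqrt5$ in absolute value. Since
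$(\sqrt3+\sqrt7)/2\notin F$, facts (C) and (K) give $y/2=\pm(\eta+\bar\eta)$, with $\eta$ of order~$m$.

Consider the polygon with the least $y$, where $y/2=\mu=2\sin(\pi/2m)$. The inequality $s<y^2$ forces
$s=4\sin^2(\pi/m)=\mu^2(4-\mu^2)$. Thus $\kappa=\mu^2$ and $t=\pm(\mu^2-2)$. From \eqref{rel} we have
$\sqrt D=2s/(2\kappa-ty)$, and positivity selects $t=\mu^2-2$. We obtain the identities
$$
D=\frac{\mu^2(2+\mu)^2}{(1+\mu)^2},\qquad k=\frac{\mu^3(2+\mu)}{1+\mu}
$$
in $F$. Since $s\mid D$, the conjugates of $\mu$ are the numbers $-2\cos(2\pi j/m)$ with $j$ prime
to~$m$.

If $m\ne7$, some such $j$ satisfies $1/6<j/m<1/4$. This is automatic for $m\ge25$ and is checked
directly for smaller $m$. The corresponding conjugate lies in $(-1,0)$ and makes $k$ negative.
If $m=7$, the conjugates $\mu=1.80\ldots$ and $\mu=-1.24\ldots$ give $D=5.9\ldots$ and
$D=14.4\ldots$, respectively. This contradicts Lemma~\ref{mono}.

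\medskip
So $F=\Q$ in all three ranges. Each of the $4+5+11$ solutions determines its polygon, and hence
$c/a^2$. This proves Proposition~\ref{twenty}.\qed

\section{The sixteenth sequence: Level 4}
\label{sec6}

Let $Z(X)=\sum_k\frac{(6k)!}{(3k)!\,k!^3}X^k$, so that $Z(1/j)=\sqrt{E_4}$ for the modular
invariant $j$ and the Eisenstein series $E_4$.

\begin{proof}[Proof of Theorem~\textup{\ref{new}}]
Put $X=-4z^4/(1-16z)^3$, which defines a modular curve of level $4$. Then
$$
1-1728X=\frac{(1-4z)^2(1-40z+432z^2)}{(1-16z)^3}.
$$
Pull back the hypergeometric equation for $Z$, and consider
\begin{equation}
\label{transl}
f(z)=\frac1{\sqrt{1-16z}}\,Z\Bigl(\frac{-4z^4}{(1-16z)^3}\Bigr).
\end{equation}
For the equation satisfied by $\sqrt f$, the points $z=1/4$ and $z=1/16$ are ordinary. The remaining
points have the exponents of \eqref{de} with $G=1-40z+432z^2$ and $-d/c=1/9$. Since $f=1+8z+\cdots$,
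the accessory parameter is $b=8$. Expanding \eqref{transl} gives the binomial sum.

Differentiating \eqref{transl} gives
$$
\sum_k\frac{(6k)!}{(3k)!\,k!^3}(Uk+V)X^k
=\sqrt{1-16z}\,\sum_nu(n)\Bigl(U\frac{(1-16z)n-8z}{4(1-4z)}+V\Bigr)z^n .
$$
This is valid on the segment from $0$ to each $z$ in Table~\ref{table2}, because $|z|<432^{-1/2}$ and
$|1728X|<1$ there. For the listed $X,U,V$ the left side is known to equal $C/\pi$
\cite{chud,cc}. Substitution gives the last two columns.
\end{proof}

\begin{table}[ht]
\caption{The series $\sum(U'n+V')u(n)z^n=C'/\pi$ and their level 1 sources}
\label{table2}
{\footnotesize
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$-1/X$ & $U,\ V$ & $C$ & $1/z$ & $U',\ V'$ & $C'$\\ \hline\hline
$32^3$ & $154,\ 15$ & $32\sqrt2$ & $32$ & $11,\ 2$ & $32$\\
$96^3$ & $342,\ 25$ & $32\sqrt6$ & $-32$ & $57,\ 22$ & $32$\\
$3\cdot160^3$ & $506,\ 31$ & $160\sqrt{30}/9$ & $96$ & $11,\ 2$ & $32/3$\\
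$960^3$ & $5418,\ 263$ & $640\sqrt{15}/3$ & $256$ & $129,\ 22$ & $256/3$\\
$5280^3$ & $261702,\ 10177$ & $1760\sqrt{330}$ & $-864$ & $603,\ 98$ & $288$\\
$640320^3$ & $545140134,\ 13591409$ & $426880\sqrt{10005}$ & $-32000$ & $102201,\ 10214$ & $32000$\\
\hline
\end{tabular}}
\end{table}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
The fifteen known entries of Table~\ref{table1} are modular binomial sums \cite{cc,cooper}, and so is
the sixteenth by \eqref{transl}. By Lemmas~\ref{hodge} and~\ref{unique}, they provide sixteen distinct
admissible pairs $(c/a^2,\alpha)$.

Four more pairs come from the level $5$ entry $(22,6,-16,4)$. In the coordinate $w=1/z$, its points of
order two are $0$ and $22\pm10\sqrt5$. Translating either irrational point to $w=0$ gives an
admissible $\Sigma_{1/2}$. For it, the ratio of the zeros of $G$ is $\frac12\pm\frac{11}{10\sqrt5}$,
and the two values of $c/a^2$ are distinct and irrational. The double cover branched at the zeros of
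$G$ is an admissible $\Sigma_0$, with $c/a^2$ replaced by $1-c/a^2$.

By Proposition~\ref{twenty} there are no other admissible pairs. So for rational parameters,
Lemma~\ref{hodge} shows that, after scaling, $G$ and $M$ agree with those of an entry of
Table~\ref{table1}. If $|d|<|c|$, Lemma~\ref{unique} identifies the equations.

In general, the monodromy of either third order equation is the adjoint of $M$ twisted by the
character of $\sqrt G$. The two Fuchsian equations are therefore equivalent over $\C(z)$.
The equivalence matches their solutions that are single-valued at $0$, and this proves~(2).
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{zagcor}}]
Almkvist, van Straten and Zudilin \cite{avsz} showed that
$$
\Bigl(\sum_nv(n)z^n\Bigr)^2=\frac1{1-Az+Bz^2}\sum_nu(n)\Bigl(\frac{-z}{1-Az+Bz^2}\Bigr)^n,
$$
where $u(n)$ solves \eqref{three} with parameters $(A,A-2\lambda,A^2-4B,0)$. Hence $u(n)$ is of
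geometric origin if $v(n)$ is. It does not terminate, because the exponents at infinity are positive.
Now apply Theorem~\ref{main}, or the remark after it if $A=0$.
\end{proof}

\section{Four-term recurrences: Levels 11, 14, 15 and 24}
\label{sec7}

\begin{Theorem}
\label{fourthm}
Let the parameters in \eqref{four} be rational, with $e\ne0$, and let $G$ have simple zeros.
If the solution is of geometric origin, then it is modular. Unless $a=b=c=d=0$, it is one of the
following fifteen sequences.
\begin{enumerate}
\item The nine sequences $\sum_k\binom n{2k}\binom{2k}k2^{n-2k}\mu^{-k}v(k)$. Here $v$ solves
\eqref{zag} for $(7,2,-8)$, $(10,3,9)$, $(12,4,32)$, $(17,6,72)$ or $(0,0,-16)$, and
$\mu^2-A\mu+B=0$.
\item The six sequences with parameters
\begin{gather*}
(12,6,216,36,324),\quad(10,4,56,8,22),\quad(3,1,-47,-4,14),\\
(11,5,121,20,98),\quad(7,3,29,4,30),\quad(-17,-9,389,76,-750).
\end{gather*}
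\end{enumerate}
\end{Theorem}

\begin{proof}
The exponents at infinity are $1,2,3$, so $f$ is not a polynomial. By Lemma~\ref{hodge}, all
conjugates of $M$ equal the holonomy of the orbifold $\Sigma_{1/2}$. Its group therefore has squared
traces in $\mathbb Z$, and so is commensurable with $PSL_2(\mathbb Z)$ \cite{takeuchi}.
By Lemma~\ref{unique}, $f$ is modular.

By Helling's theorem \cite{helling}, the group is conjugate to a subgroup, of index $k$ say, of
$\Gamma_0(N)+$ with $N$ squarefree. Comparing areas gives $k\prod_{p\mid N}\frac{p+1}2=6$. Hence
$$
(N,k)=(1,6),\ (2,4),\ (3,3),\ (5,2),\ (6,2),\ (11,1),\ (14,1),\ (15,1).
$$
There is only one cusp, so a Hauptmodul $W$ of $\Gamma_0(N)+$ is a polynomial of degree $k$ in
$w=1/z$. It is branched only over the elliptic values, and in such a way that only points of order two
remain. The elliptic values are as follows \cite{cooper4}.
\begin{itemize}
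\item For $N=1,2,3$ they are $0$, of order $3,4,6$, and $1728,256,108$, of order two.
\item For $N=5$ they are $0,22\pm10\sqrt5$, and for $N=6$ they are $0,4,36$. All have order two.
\end{itemize}
Up to an affine change of $w$, this forces $W=1728(1-w^2)^3$ for $N=1$, and $W=256w^4$ or
$W=256(1-w^2)^2$ for $N=2$. It forces $W=108w^3$ for $N=3$. For $N=5,6$ it forces $W=W_0+w^2$, with
$W_0$ an elliptic value.

It remains to choose which point of order two is $z=\infty$, and to require that $G$ be rational after
scaling. Lemma~\ref{unique} then determines the recurrence.

For $N=1,2,5,6$ the four points are the zeros of $(w^2-1)(w^2-\varrho)$, where we put the chosen one
at $w=1$. Rationality requires $\varrho\in\Q$. This leaves
$$
\varrho=-1,\quad2^{\pm1},\quad9^{\pm1},\quad(-8)^{\pm1},\quad(9/8)^{\pm1}.
$$
These values are realized by the sequences in (1), with $\varrho=B/\mu^2$.

For $N=3$ the points are the zeros of $w(w^3-1)$. The choice $w=0$ gives $a=b=c=d=0$. The other
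choices give the first entry of (2), which is
$\sum_k\binom n{3k}\binom{3k}k\binom{2k}k^26^{n-3k}(-2)^k$.

For $N=11,14,15$ the points are the zeros of
$$
w(w^3-20w^2+56w-44),\quad w(w+4)(w^2-10w-7),\quad w(w-12)(w^2-2w+5),
$$
respectively \cite{cooper4}. When these quartics are centred, their quadratic and linear coefficients
are nonzero. So the chosen zero must be rational. The five rational zeros give the other entries of~(2).
\end{proof}

\section{Summary and afterthoughts}
\label{sec8}

For the three recurrences considered here, a nondegenerate binomial sum has no choice but to be
modular, or to be a combination of a modular form and its derivatives. The level 10 and Domb sequences
of \cite{cwz} appear in Table~\ref{table1}. Its two level 14 sequences appear in
Theorem~\ref{fourthm}(2). Its level 24 sequence is the case $(10,3,9)$, $\mu=1$ of
Theorem~\ref{fourthm}(1). Level 14 is less exotic than it seemed: it is one of only three squarefree
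levels for which $\prod_{p\mid N}\frac{p+1}2=6$.

Two questions remain open. First, we have not shown that integrality alone implies geometric origin.
That is a case of the Bombieri--Dwork conjecture, and it is now all that separates
Corollary~\ref{zagcor} from Zagier's conjecture in its original form. Secondly, for $|d|\ge|c|$,
Theorem~\ref{main} determines the differential module but not the recurrence. We do not know whether
a combination of a sporadic generating function and its derivatives can satisfy \eqref{three} with
such parameters.

\end{document}
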